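\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The PPW inequality for simplices]{A Proof of the Payne--P\'olya--Weinberger Inequality for Simplices in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every sufficiently large dimension $d$, the regular simplex is the unique maximizer of the ratio of the first two Dirichlet eigenvalues among all simplices. The maximum is $1+2.245\ldots/d+O(d^{-2})$, with a constant given by zeros of the Airy function. This is the high-dimensional counterpart of the theorem for triangles due to Siudeja and to Arbon, Mannan, Psenka and Ragavan. The proof combines a new, asymptotically sharp bound on the spectral gap with a second-order expansion at the vertices.
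\end{abstract}
\maketitle

\section{Introduction}

Let $\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of a bounded domain in $\mathbb R^d$. Payne, P\'olya and Weinberger \cite{PPW} conjectured for $d=2$, and Thompson \cite{Th} for all $d$, that the ball maximizes $\lambda_2/\lambda_1$. Ashbaugh and Benguria \cite{AB} proved this. Their result raises the question of whether the most symmetric shape remains optimal within a class of polytopes.

In the plane this is the polygonal conjecture of Antunes and Freitas \cite{AF}. Siudeja \cite{Si} settled it for acute triangles, and Arbon, Mannan, Psenka and Ragavan \cite{AMPR} for all triangles. Arbon \cite{Ar} added uniqueness. Deng, Luo and Xie \cite{DLX} recently treated five or more sides, and they report that a proof for quadrilaterals has been proposed. These arguments use explicit eigenfunctions or conformal maps. Neither is available for the regular simplex when $d\ge3$, and we know of no result identifying the optimal simplex in any such dimension.

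Let $-\alpha_1>-\alpha_2>\cdots$ be the zeros of the Airy function $\mathrm{Ai}$.

\begin{theorem}\label{main}
There is $d_0$ such that, for $d\ge d_0$, every simplex in $\mathbb R^d$ satisfies
\[
\left.\frac{\lambda_2}{\lambda_1}\right|_{\rm simplex}\le\left.\frac{\lambda_2}{\lambda_1}\right|_{\rm regular}=1+\frac{3(\alpha_2-\alpha_1)}{\alpha_1\,d}+O(d^{-2}),
\]
with equality only for regular simplices.
\end{theorem}

The coefficient of $1/d$ is $2.245\ldots$, compared with $3$ for the cube and $4$ for the ball. The proof gives no value for $d_0$, and the dimensions $3\le d<d_0$ remain open.

Several techniques below are borrowed. Slicing and Airy asymptotics are familiar from thin domains \cite{Fr,FS}. Comparing profiles through a differential inequality is standard in isoperimetry \cite{BP}. Counting excited coordinates follows the theory of mean-field Bose gases \cite{Se}, and the weighted resolvent bound is the argument of \cite{CT}.

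\section{Proof Outline}

Put $n=d+1$, $\bar y=2\alpha_1/3$ and $S=n\bar y$, and let
\[
T_0=\Big\{y\in(0,\infty)^n:\ \sum y_k=S\Big\},\qquad V=\one^\perp,\qquad \bar e_j=e_j-\one/n .
\]
Gradients on $T_0$ are tangential. We write $\partial_t=t\cdot\nabla$ for $t\in V$, and $\partial_k=\bar e_k\cdot\nabla$. Matrices on $V$ are regarded as $n\times n$ matrices annihilating $\one$, and $\|\cdot\|$ is their Hilbert--Schmidt norm.

Every simplex is congruent to $M^{-1/2}T_0$ for a positive definite $M$ on $V$. Its eigenvalues are those of the form
\[
H_M(\xi,\xi')=\int_{T_0}M\nabla\xi\cdot\nabla\xi'\qquad\text{on }H_0^1(T_0).
\]
We scale so that $M=I+A$ with $\tr A=0$. The simplex is regular exactly when $A=0$. Write $\lambda=\lambda_1$, $\Gamma=\lambda_2-\lambda_1$ and $\Omega=H_M-\lambda$, and let $\phi$ be the positive normalized ground state. On $\lambda,\Gamma,\Omega,\phi$, a subscript $0$ refers to $A=0$.

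We call $M$ a \emph{competitor} if $\Gamma/\lambda\ge\Gamma_0/\lambda_0$. We measure its distortion by
\[
\delta(M)=\tr M^{-1}-d+\log\det M=\sum_{m\in\operatorname{spec}M}(m^{-1}-1+\log m).
\]
When $\delta$ is bounded, the eigenvalues of $M$ are bounded above and below, and $\delta\asymp\|A\|^2$. We exclude competitors from three areas, for suitable absolute constants $\delta_0<\delta_1$.
\begin{itemize}
\item Area I is $\delta>\delta_1$. Here a radial bound on $\Gamma$ suffices.
\item Area II is $\delta_0<\delta\le\delta_1$. Here we compare $\Gamma$ with $\Gamma_0$ up to $o(1/n)$.
\item Area III is $0<\delta\le\delta_0$. Here we use the splitting of the multiple second eigenvalue of the regular simplex.
\end{itemize}

We quote three results. The first is the Faber--Krahn inequality for simplices (see \cite{FP}): for every positive definite $M$,
\begin{equation}\label{FK}
\lambda\ge\lambda_0(\det M)^{1/d}.
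\end{equation}
Second, if a probability measure $\mu$ has spectral gap $\Gamma$, then a $1$-Lipschitz function differs from its mean by more than $t$ with probability at most $Ce^{-ct\sqrt\Gamma}$ \cite{GM}. Third, if $\mu$ is log-concave and $g$ is Lipschitz with $\int\nabla g\,d\mu=0$, then by \cite{BK}
\begin{equation}\label{BK}
\operatorname{Var}_\mu g\le\sum_i\|\partial g/\partial x_i\|_{H^{-1}(\mu)}^2 .
\end{equation}
The squared ground state of a simplex is log-concave \cite{BL}, and it defines a measure with spectral gap $\Gamma$.

The one-dimensional model is $h=-\partial^2+s-\alpha_1$ on $(0,\infty)$ with a Dirichlet condition. For $l\ge0$ its eigenvalues are $E_l=\alpha_{l+1}-\alpha_1$. Its normalized eigenfunctions $f_l$ are translates of multiples of $\mathrm{Ai}$, with $f_l'(0)=1$. Put
\[
\gamma=E_1=1.74\ldots,\qquad \Delta_l=E_l-\gamma .
\]
We have $E_2=3.18\ldots$, and $E_{l+1}-E_l\le\gamma$ by Sturm comparison. Integration by parts gives $h(sf_0)=-2f_0'$ and
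\begin{equation}\label{airy}
\ip{f_l}{f_k'}=\frac1{E_l-E_k}\ \ (l\ne k),\qquad \|f_l'\|^2=\frac{\alpha_{l+1}}3,\qquad \ip{sf_l}{f_l}=\frac{2\alpha_{l+1}}3 .
\end{equation}
The function $q=f_0'/f_0$ satisfies $q'+q^2=s-\alpha_1$ and $\ip{hf}f=\|f'-qf\|^2$. The Hadamard product of $\mathrm{Ai}$ gives
\begin{equation}\label{had}
\frac{f_k'}{f_k}(s)=\frac1s+\sum_{l\ne k}\Big(\frac1{s+E_l-E_k}-\frac1{E_l-E_k}\Big).
\end{equation}
In particular $\Theta=-q'$ satisfies $0<\Theta\le C(1+s^{-2})$.

All pairings are bilinear, and $\kb ab$ denotes the operator $f\mapsto a\ip bf$. Estimates $O(\cdot)$ and $o(\cdot)$ for functions are in $L^2$ unless stated otherwise. They refer to $n\to\infty$ and are uniform in $M$ and in the choice of vertex.

\section{Upper Bounds on $\lambda_2$}

\subsection{Radial Bound}

\begin{lemma}\label{radial}
Let $u$ be the normalized ground state of any simplex, and let $\ell$ be the distance from a vertex to the barycenter of $u^2dx$. If $\nu=\ell\sqrt\Gamma$ exceeds an absolute constant, then, with $C$ absolute,
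\[
\Gamma\le\gamma\,(2\lambda/\ell)^{2/3}(1+C/\nu).
\]
\end{lemma}

\begin{proof}
Place the vertex at the origin. Let $m$ be the density and $F$ the distribution function of $r=|x|$ under $u^2dx$. Then $m$ is positive and locally Lipschitz on an interval $(0,r_{\max})$, and it vanishes at both ends.

Let $\theta\ge0$ be smooth and compactly supported in this interval, and put $\psi(r)=\int_r^\infty\theta$. The field $\psi x$ has nonnegative outward normal component. Rellich's identity therefore gives
\[
0\le\int 2\lambda\psi u^2-2r\theta u_r^2+u^2\Delta\big(\psi-\tfrac12\dv(\psi x)\big).
\]
Substitute $u=r^{-(d-1)/2}\tilde u$. The terms containing $d$ cancel, and the spherical integral of $\tilde u_r^2$ is at least $m'^2/(4m)$. Hence
\[
0\le\int\Big(2\lambda\theta F-\frac{r\theta m'^2}{2m}+\tfrac12(r\theta')'m\Big)dr .
\]
Now regard $r$ and $I=m$ as functions of $F\in(0,1)$. Then $r'=1/I$, and the inequality says that $(rI')'\ge-4\lambda F/I^2$ in distributions.

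Define the model profile by $I_0(F)=f_0(s)^2$, where $F=\int_s^\infty f_0^2$. It vanishes at $0$ and $1$ and solves $I_0''=-2F/I_0^2$. Let $F_*$ be its maximum point, and put $r_*=r(F_*)$. By concentration,
\[
r_*\ge\ell-C\Gamma^{-1/2},\qquad \|r-r_*\|_{L^p(0,1)}\le C_p\Gamma^{-1/2}.
\]
Rescale so that $r_*=2\lambda$. It remains to prove $\Gamma\le\gamma(1+C/\nu)$.

On each component of $\{I>I_0\}$, the function $rI'-r_*I_0'$ is nondecreasing. Arbitrarily near the right endpoint there are points with $I'\le I_0'$. Since $(r-r_*)I_0'\le0$ everywhere, it follows that $rI'\le r_*I_0'$ on the whole component. Integrating $(rI)'\le r_*I_0'+1$ from the left endpoint gives
\begin{equation}\label{profile}
rI\le r_*I_0+F+C(r-r_*)_+ .
\end{equation}
This inequality also holds where $I\le I_0$.

Let $g(F)=f_1(s)/f_0(s)$. It has mean $0$ and variance $1$, and $\int g'^2I_0^2\,dF=\gamma$. Both $g$ and $g'I_0$ lie in every $L^p$ with $p<\infty$, and $g'=O((1-F)^{-1/3})$ near $1$.

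Use the trial function $g(\max\{F(r),F_1\})$, where $F_1=F(r_*/2)\le Ce^{-c\nu}$. Its variance is $1-O(1/\nu)$. By \eqref{profile} and H\"older's inequality,
\[
\Big(\int_{F_1}^1g'^2I^2dF\Big)^{1/2}\le\sqrt\gamma+C/\nu+C/r_* .
\]
Since $1/r_*\le2\sqrt\Gamma/\nu$, the Poincar\'e inequality finishes the proof.
\end{proof}

\subsection{Energy Estimates}

For the rest of this section, $\delta(M)$ is bounded by a fixed constant and $n$ is large. Define
\[
a_k=\partial_k-q(y_k),\qquad \|\xi\|_+^2=\|\xi\|^2+\sum_k\|a_k\xi\|^2,
\]
and put $\rho=(1+|y|^2/n)^{1/2}$ and $\|\xi\|_*=\|\rho\xi\|_+$. For a function $v$ of one variable,
\begin{equation}\label{ibp}
\int\big((1-\tfrac1n)v'+2qv\big)(y_k)\,\xi^2=-2\int v(y_k)\,\xi\,a_k\xi .
\end{equation}
Take $v=y^{-1}-y^{1/2}$. Then take $v=-y^{3/2}$, use $y_k\le S$, and average over $k$. These two choices give
\begin{equation}\label{mom}
\int(y_k+y_k^{-2})\xi^2\lesssim\|\xi\|^2+\|a_k\xi\|^2,\qquad \|\rho\xi\|\lesssim\|\xi\|_+ .
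\end{equation}

\begin{lemma}\label{energy}
\begin{enumerate}
\item[(a)] We have $\lambda=S/2+O(1)$ and $\Omega(\xi,\xi)+\|\xi\|^2\asymp\|\xi\|_+^2$. For every traceless symmetric $B$ on $V$,
\[
|H_B(\xi,\xi')|\lesssim\|B\|\,\|\xi\|_+\|\xi'\|_+ .
\]
\item[(b)] If $k$ is fixed and $z$ is bounded and bounded away from $\operatorname{spec}\Omega$, then $\|\rho^k(\Omega-z)^{-1}f\|_+\lesssim\|\rho^kf\|$. Normalized eigenfunctions of $\Omega$ with bounded eigenvalues satisfy $\|\rho^k\xi\|_+\lesssim1$.
\item[(c)] The vector $\beta=\int(y-\bar y\one)\phi^2$ satisfies $|\beta|\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Expanding the squares gives
\[
\|\nabla\xi\|^2-\frac S2\|\xi\|^2=\sum_k\|a_k\xi\|^2-\frac1n\sum_k\int\Theta(y_k)\xi^2 .
\]
By \eqref{mom}, the last term is $O(\|\xi\|^2+n^{-1}\|\xi\|_+^2)$.

For an upper bound on $\lambda_0$, use $\prod f_0(y_k)$ as a trial function on each slice $\sum y_k=\mathrm{const}$ of the orthant. Its total tangential energy is $(n-1)\alpha_1/3$, and $\sum y_k$ has mean $S$. Jensen's inequality gives $\lambda_0\le(n-1)\alpha_1/3<S/2$. This proves the first two claims for $A=0$.

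For real $B$, apply \eqref{FK} to $I\pm B/(2\|B\|)$. The $d$th roots of the determinants are $1-O(1/n)$, so
\[
|H_B(\xi,\xi)|\le2\|B\|\big(\Omega_0(\xi,\xi)+C\|\xi\|^2\big).
\]
For general $A$ we have $\lambda\le\lambda_0$, because $H_A(\phi_0,\phi_0)=0$ by symmetry. Also $\lambda\ge\lambda_0-C$ by \eqref{FK}. Finally, \eqref{FK} applied to $M-cI$, with $c$ small, gives $\Omega\ge c\,\Omega_0-C$.

(b) We have $|\nabla\rho|\le n^{-1/2}$ and $\xi\partial_i\xi'-\xi'\partial_i\xi=\xi a_i\xi'-\xi'a_i\xi$. Hence
\[
\Omega(\rho^{-k}\xi,\rho^k\xi')-\Omega(\xi,\xi')=O(n^{-1/2})\|\xi\|_+\|\xi'\|_+ ,
\]
which gives the resolvent bound. For eigenfunctions, alternate this bound with \eqref{mom}.

(c) Use \eqref{ibp} with $v=(yq)'/3$. Then $v'+2qv=y-\bar y$, the derivative $v'$ is bounded, and $v^2\lesssim y$. So $|\beta_k|\lesssim n^{-1}+\|a_k\phi\|$.
\end{proof}

\subsection{Cone Coordinates}

Fix a vertex $j$ and put
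\[
b=y_j/S,\qquad s=-S\log(1-b),\qquad z=(y_k)_{k\ne j}/(1-b).
\]
Multiplication by $(1-b)^{(n-1)/2}$ identifies $L^2(T_0)$ with $L^2(ds)\otimes L^2(dz)$. We use this identification throughout. Operators in $s$, such as $h$, $\partial=\partial_s$, $\Pi_j=\kb{f_0}{f_0}$ and $\Pi_j^\perp=1-\Pi_j$, thus act on $L^2(T_0)$. The index $j$ is often omitted.

For a vector field $c$, write $\hat c=c\cdot\nabla+\frac12\dv c$. Define
\[
D_j=\hat c_j,\qquad c_j=(1-b)Me_j+M_{jj}(y/S-e_j).
\]
In the new coordinates $c_j=\sum_{k\ne j}(M_{jk}+M_{jj}z_k/S)\partial/\partial z_k$. So $D_j$ is antisymmetric and acts on $z$ alone. With $w=e^{s/S}\xi$, the chain rule gives
\[
\Omega(\xi,\xi)=\ip{h_jw}w+2\ip{\partial w}{D_jw}+\mathcal T(w),\qquad h_j=-M_{jj}\partial^2+\lambda(1-e^{-2s/S}),
\]
where the form $\mathcal T$ acts on $z$ alone.

Let $o$ be a fixed finite sum of operators $\kb f{f'}$, where $f,f'$ are smooth, vanish at $0$, and decay with their derivatives faster than any exponential. Put $\tilde o=e^{-s/S}oe^{s/S}=o+O(1/n)$. Since $o$ commutes with $\mathcal T$ and $D_j$,
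\begin{equation}\label{exact}
\Omega(\tilde o\xi,\xi')-\Omega(\xi,\widetilde{o^T}\xi')=\big\langle e^{s/S}\big([h_j,o]-2[\partial,o]D_j\big)e^{s/S}\xi,\xi'\big\rangle .
\end{equation}
This identity is linear in $(M,\lambda)$. Because $2\lambda/S=1+O(1/n)$, it implies, for $\xi$ in the domain of $\Omega$,
\begin{equation}\label{comm}
\Omega\tilde o\xi=\tilde o\,\Omega\xi+\big([h,o]-A_{jj}[\partial^2,o]-2[\partial,o]D_j\big)\xi+O\Big(\frac{\|\xi\|+\|\Omega\xi\|+\|D_j\xi\|}n\Big).
\end{equation}
We have $\rho(s,z)\lesssim(1+s)e^{s'/S}\rho(s',z)$. So these finite-rank operators remain bounded, and \eqref{comm} remains valid, with any fixed weight $\rho^k$.

For a bounded operator $k$ in $s$, put $k_{00}=\ip{kf_0}{f_0}$. Splitting with $\Pi$ gives
\begin{equation}\label{split}
\begin{aligned}
\ip{k\xi}{\xi'}&=k_{00}\ip\xi{\xi'}+O(\|\xi\|\|\Pi^\perp\xi'\|+\|\Pi^\perp\xi\|\|\xi'\|),\\
\ip{kD\xi}{\xi'}&=k_{00}\ip{D\xi}{\xi'}+O(\|D\xi\|\|\Pi^\perp\xi'\|+\|\Pi^\perp\xi\|\|D\xi'\|).
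\end{aligned}
\end{equation}

Put $t_j=Ae_j$, $\tau_j=n^{-1/2}+|t_j|$ and $\pi_j=\|\Pi_j^\perp\phi\|$. Let $\chi_j=\chi(y_j/S)$, where $\chi$ is a fixed smooth cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,1]$.

\begin{lemma}\label{cone}
For fixed $k\ge0$ and $t\in V$,
\begin{gather*}
\|\rho^kD_j\xi\|\lesssim\tau_j\|\rho^{k+1}\xi\|_+,\qquad \|\rho^k\partial_t\xi\|\lesssim|t|\,\|\rho^k\xi\|_+,\\
\sum_j\big(\|h^{1/2}\chi_j\xi\|^2+\|\Pi_j^\perp\xi\|^2\big)\lesssim\|\xi\|_*^2 .
\end{gather*}
In particular $\sum_j(\tau_j^2+\pi_j^2)\lesssim1$.
\end{lemma}

\begin{proof}
For a field $c$ with components $c^i$, put $f=\sum c^iq(y_i)+\frac12\dv c$. Then $\hat c\xi=\sum c^ia_i\xi+f\xi$, and antisymmetry gives
\[
\|\hat c\xi\|^2=\Big\|\sum c^ia_i\xi\Big\|^2-\int(c\cdot\nabla f+f^2)\xi^2 .
\]
For $c=c_j$ and $\sigma=M_{jj}/S$, we have $(c\cdot\nabla)c=\sigma c$ and $\dv c=(n-2)\sigma$. Therefore
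\[
-c\cdot\nabla f-f^2\le\sum(c^i)^2\Theta(y_i)+n\sigma^2 .
\]
Here $c^j=0$, and $|c^i|\le|M_{ij}|+\sigma y_i$ for $i\ne j$. The first bound for $k=0$ now follows from \eqref{mom}. A constant field is treated in the same way, and the product rule gives the weighted bounds.

Let $D_j^0$ be $D_j$ for $A=0$. The coordinate field of $s$ is $e_j-y/S$. So for $b\le3/4$,
\[
(1-\tfrac1n)(\partial-q(s))\xi=(1-b)a_j\xi-D_j^0\xi+O\big(n^{-1}(y_j^{-1}+y_j^2)|\xi|\big)
\]
pointwise. Square and sum over $j$, using $\sum y_j^4\le n^2\rho^4$ and \eqref{mom}. This bounds $\sum\|h^{1/2}\chi_j\xi\|^2$. Finally, $\gamma\Pi^\perp\le h$, and the sets $\{\chi_j\ne1\}$ are disjoint.
\end{proof}

Let $X$ be $\hat c$ for the dilation field $c=y-\bar y\one$, and define
\[
\zeta=\sqrt n\,X\phi/S,\qquad \eta_j=n^{-1/2}\zeta+\partial_{t_j}\phi .
\]
Both are orthogonal to $\phi$. Since $\sum_jD_j^0=(n-2)X/S$, we have $\|\rho^k\zeta\|\lesssim1$ and $\|\rho^k\eta_j\|\lesssim\tau_j$.

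Suppose that $\Gamma\ge1$. By concentration and \eqref{mom}, all moments of $y_j$ under $\phi^2$ are bounded. Also $\Omega(y_j\phi,y_j\phi)=M_{jj}$, so $\|y_j\phi\|_+\lesssim1$. The decomposition
\[
c_j=M_{jj}(y-\bar y\one)/S+t_j-A_{jj}\bar e_j+\bar e_j/n-bM\bar e_j
\]
then gives
\begin{equation}\label{Dphi}
D_j\phi=M_{jj}\,n^{-1/2}\zeta+\partial_{t_j-A_{jj}\bar e_j}\phi+O(1/n).
\end{equation}

\subsection{Second-Order Bound}

Let $R_l$ and $L_l$ be $\tilde o$ for $o=\kb{f_l}{f_0}$ and $o=\kb{f_0}{f_l}$, respectively. For $o=\kb{f_1}{f_0}$, put
\[
\mathcal K=e^{s/S}[h_j,o]e^{s/S}-\gamma\tilde o,\qquad \kappa_j=\ip{\mathcal Kf_0}{f_1}.
\]
Then $\|\mathcal K\|\lesssim|A_{jj}|+1/n$. Let $\kappa^0=O(1/n)$ be the value of $\kappa_j$ at $A=0$. Since $\kappa_j$ is affine in $(M_{jj},\lambda)$, \eqref{airy} gives
\begin{equation}\label{kappa}
\kappa_j-\kappa^0=\frac\gamma3\Big(A_{jj}+2\frac{\lambda-\lambda_0}{\lambda_0}\Big)+O\Big(\frac{|A_{jj}|}n+\frac1{n^2}\Big).
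\end{equation}
Apply \eqref{exact} to $\phi$, and use $o^T[\partial,o]=\kb{f_0}{f_0'}$. This gives
\begin{equation}\label{first}
\ip{(\Omega-\gamma)R_1\phi}{R_1\phi}=\kappa_j+2\big\langle\kb{f_0}{f_0'}\phi,D_j\phi\big\rangle+O\big((|A_{jj}|+\tfrac1n)\pi_j+\tfrac{\tau_j}n\big).
\end{equation}

For $\omega\ge0$ and fixed $0<\epsilon\le\gamma$, define
\begin{gather*}
G(\omega)=\sum_{l\ge2}\frac1{\Delta_l^2(\omega+\Delta_l)}-\sum_{l\ge1}\frac1{E_l^2(\omega+E_l)},\qquad P(\omega)=\frac1{(\omega-\gamma)_++\epsilon},\\
J=2P-(\omega-\gamma)P^2,\qquad G_\epsilon=G+J/\gamma^2 .
\end{gather*}
Call a vertex \emph{good} if $\tau_j^2+\pi_j^2+|A_{jj}|\le K/n$, where $K$ is a fixed constant.

\begin{lemma}\label{second}
Suppose that $\Gamma\ge1$ and that $j$ is good. There is $\Psi_j=R_1\phi+O(n^{-1/2})$ with $\Pi_j\Psi_j=O(1/n)$ such that
\begin{align}
(\Omega-\gamma)\Psi_j&=(2/\gamma)\eta_j+o(n^{-1/2}),\label{res}\\
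\ip{(\Omega-\gamma)\Psi_j}{\Psi_j}&=\kappa_j-4\ip{\eta_j}{G(\Omega)\eta_j}+o(1/n).\label{ray}
\end{align}
Moreover,
\begin{equation}\label{upper}
\Gamma\le\gamma+\kappa_j-4\ip{\eta_j}{G_\epsilon(\Omega)\eta_j}+o(1/n).
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=\phi-\tilde\Pi\phi$. Then $\|\xi\|\lesssim n^{-1/2}$, and $\|\rho\,\Omega\xi\|\lesssim n^{-1/2}$ by \eqref{comm}. Lemma \ref{energy} and \eqref{mom} give $\|\xi\|_*\lesssim n^{-1/2}$, so $D\xi=O(1/n)$. Together with \eqref{Dphi}, this shows that $D\phi$, $\Pi D\phi$, $\eta$ and $\Pi\eta$ all agree up to $O(1/n)$.

Now \eqref{comm} and \eqref{airy} give, for fixed $l\ge1$,
\begin{align*}
(\Omega+E_l)L_l\phi&=(2/E_l)\eta+O(1/n),\\
(\Omega-\gamma)R_1\phi&=(2/\gamma)\eta-2\sum_{l\ge2}\Delta_l^{-1}\kb{f_l}{f_0}\eta+O(1/n).
\end{align*}
Insert $f_0'=\sum_{l\ge1}f_l/E_l$ in \eqref{first}. The tail of this sum is controlled by $\pi_j\|D\phi\|\lesssim1/n$ times the norm of the omitted coefficients. Hence
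\[
\ip{(\Omega-\gamma)R_1\phi}{R_1\phi}=\kappa_j+4\sum_{l\ge1}E_l^{-2}\ip\eta{(\Omega+E_l)^{-1}\eta}+o(1/n).
\]

For $l\ge2$, put $\xi_l=(\Omega+\Delta_l)^{-1}\eta$. Then $\|\xi_l\|_*\lesssim n^{-1/2}$ and $D\xi_l=O(1/n)$. So \eqref{comm} gives $(\Omega-\gamma)R_l\xi_l=R_l\eta+O(1/n)$. Define
\[
\Psi=R_1\phi+2\sum_{l=2}^{L}\Delta_l^{-1}R_l\xi_l,
\]
where $L=L(n)$ tends to infinity sufficiently slowly. This satisfies \eqref{res}. The pairing of the added sum with $(\Omega-\gamma)R_1\phi$ is $-4\sum\Delta_l^{-2}\ip\eta{\xi_l}+o(1/n)$. Its pairing with $\eta$ is $o(1/n)$. This proves \eqref{ray}.

Pairing \eqref{res} with $\phi$ gives $\ip\Psi\phi=o(n^{-1/2})$. Finally, use the trial function $\Psi-(2/\gamma)P(\Omega)\eta$, which has norm $1+o(1)$. Expanding its energy with \eqref{res} and \eqref{ray} gives \eqref{upper}.
\end{proof}

\begin{lemma}\label{sign}
For $\omega\ge\gamma$ we have $G_\epsilon(\omega)\ge\gamma/(3\omega)$.
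\end{lemma}

\begin{proof}
Let $x=\omega-\gamma>0$. By \eqref{airy}, $\sum_{l\ne1}\Delta_l^{-2}-\sum_{l\ge1}E_l^{-2}=\gamma/3$. Partial fractions and \eqref{had} for $k=0,1$ give
\[
G(\omega)+\frac1{\gamma^2x}=\frac\gamma{3\omega}+\frac{q(x)-q(x+\gamma)}{\omega^2}.
\]
Since $E_{l+1}\le E_l+\gamma$,
\[
q(x)-q(x+\gamma)=\sum_{l\ge0}\Big(\frac1{x+E_l}-\frac1{x+\gamma+E_l}\Big)\ge\frac1x .
\]
On the other hand,
\[
\frac1x-J(\omega)=\frac{\epsilon^2}{x(x+\epsilon)^2}\le\frac{\gamma^2}{x\omega^2}.
\]
Combining the three displays proves the claim.
\end{proof}

\subsection{The Regular Simplex}

In this subsection $A=0$. We show that \eqref{upper} is then essentially an equality. Call a function \emph{odd} if it changes sign when $y_1$ and $y_2$ are exchanged.

\begin{lemma}\label{isol}
The gap $\Gamma_0$ is the lowest eigenvalue of $\Omega_0$ on odd functions, and $\Gamma_0\ge\gamma-o(1)$. For large $n$, at most one odd eigenvalue, counted with multiplicity, lies in $[0,\gamma+1]$.
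\end{lemma}

\begin{proof}
An eigenfunction that is not symmetric in all coordinates has a nonzero odd part for some transposition. If $g$ is symmetric, then $\int\nabla g\,\phi^2=0$, and its derivative along each edge is odd for the corresponding transposition. The edge directions form a tight frame. Hence \eqref{BK} gives the Poincar\'e inequality for $g$ with the lowest odd eigenvalue as gap. This proves the first claim.

Next we show that no sequence of odd unit vectors with $\|\xi\|_*\lesssim1$ has $L_l\xi\to0$ at vertex $1$ for every $l\ge1$. Otherwise, Lemma \ref{cone}, \eqref{mom} and the compactness of the resolvent of $h$ give $\Pi_1^\perp\xi\to0$. By oddness, $\Pi_2^\perp\xi\to0$ too.

Use the variables $y_1,y_2$ and $z'=(y_3,\dots,y_n)/(1-(y_1+y_2)/S)$. Put $z_1=y_1/(1-y_2/S)$ and $z_2=y_2/(1-y_1/S)$. Up to Jacobian factors,
\[
\Pi_1\xi=f_0(s_1)v(z_2),\qquad \Pi_2\xi=-f_0(s_2)v(z_1),
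\]
where $v$ takes values in $L^2(dz')$. For bounded $y_1,y_2$ the factors tend to $1$, and $s_i-z_i\to0$. By \eqref{mom}, the mass of $\xi$ outside $\{z_1,z_2<N\}$ is $O(1/N)$. Thus
\[
1=\ip{\Pi_1\xi}{\Pi_2\xi}+o(1)=-\Big\|\int_0^Nf_0v\Big\|^2+O(N^{-1/2})+o(1),
\]
which is impossible for large $N$.

Now let $\xi$ be an odd unit eigenfunction with eigenvalue $\omega\le\gamma+1<E_2$. By \eqref{comm}, $(\Omega+E_l-\omega)L_l\xi\to0$. So $L_l\xi\to0$ for $l\ge2$. If $\omega$ stayed below $\gamma$ by a fixed amount, the same would hold for $l=1$. Hence $\Gamma_0\ge\gamma-o(1)$.

It follows that $\Omega+\gamma-\omega$ has bounded inverse on $\phi^\perp$, so $L_1\xi$ is a multiple of $\phi$ up to $o(1)$. Given two orthonormal odd eigenfunctions in this range, some unit combination would have $L_l\xi\to0$ for all $l\ge1$. We have excluded this.
\end{proof}

\begin{lemma}\label{regular}
We have $\Gamma_0=\gamma+O(1/n)$. With $\zeta_0$ denoting $\zeta$ for $A=0$, and with $C$ independent of $\epsilon$,
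\begin{equation}\label{lower}
\Gamma_0\ge\gamma+\kappa^0-\frac4n\ip{\zeta_0}{G_\epsilon(\Omega_0)\zeta_0}-\frac{C\epsilon}n-o(1/n).
\end{equation}
There are eigenfunctions $U_1,\dots,U_n$ of $\Omega_0$ with eigenvalue $\Gamma_0$, permuted by the symmetric group, such that $\sum U_j=0$ and
\[
\|U_j-R_1\phi_0\|_+\lesssim n^{-1/2},
\]
where $R_1$ is taken at vertex $j$.
\end{lemma}

\begin{proof}
By symmetry every vertex is good, and $\eta_j=n^{-1/2}\zeta$. Put $\bar\Psi=n^{-1}\sum\Psi_j$ and $Z=\sqrt n\,\bar\Psi$. By \eqref{res},
\begin{equation}\label{Z}
(\Omega-\gamma)Z=(2/\gamma)\zeta+o(1).
\end{equation}
Since $\Pi_j\Psi_j=O(1/n)$, Lemma \ref{cone} gives $|\ip Z\xi|\lesssim\|\xi\|_*$. By Lemma \ref{energy} and \eqref{mom}, $\|(\Omega+1)^{-2}f\|_*\lesssim\|f\|$. Hence $(\Omega+1)^{-2}Z=O(1)$. Iterating $Z=(\gamma+1)(\Omega+1)^{-1}Z+O(1)$ gives $\|Z\|\lesssim1$.

The difference $\Psi_j-\Psi_k$ changes sign under the transposition $(jk)$, and $(\Omega-\gamma)(\Psi_j-\Psi_k)=o(n^{-1/2})$. Let $U_j$ be the projection of $\Psi_j-\bar\Psi$ onto the $\Gamma_0$-eigenspace. Lemma \ref{isol} and averaging over $k$ give
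\[
U_j=\Psi_j-\bar\Psi+o(n^{-1/2}),\qquad \|U_j\|\to1 .
\]
By symmetry,
\[
(\Gamma_0-\gamma)\|U_1\|^2=\ip{(\Omega-\gamma)\Psi_1}{\Psi_1}-\tfrac1n\ip{(\Omega-\gamma)Z}Z+o(1/n).
\]
The right side is $O(1/n)$. With $x=\omega-\gamma$ we have
\[
x=Jx^2+x(1-xP)^2\le Jx^2+\epsilon .
\]
So \eqref{Z} gives $\ip{(\Omega-\gamma)Z}Z\le4\gamma^{-2}\ip\zeta{J(\Omega)\zeta}+C\epsilon+o(1)$. Together with \eqref{ray}, this is \eqref{lower}.

Finally, both $U_j-R_1\phi$ and its image under $\Omega$ are $O(n^{-1/2})$. This gives the last estimate.
\end{proof}

\subsection{The Dilation Term}

To compare \eqref{upper} with \eqref{lower}, we show that the contribution of $\zeta$ does not depend on the simplex.

\begin{lemma}\label{decouple}
Suppose that $\Gamma\ge1$. For fixed $\Phi\in C_0[0,\infty)$ and unit $t\in V$,
\[
\ip\zeta{\Phi(\Omega)\zeta}=\ip{\zeta_0}{\Phi(\Omega_0)\zeta_0}+o(1),\qquad \ip\zeta{\Phi(\Omega)\partial_t\phi}=o(1).
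\]
\end{lemma}

\begin{proof}
The spectral measures involved have bounded mass and are supported in $[1,\infty)$. By Stieltjes inversion, it suffices to treat
\[
\Phi(\omega)=(\omega-z)^{-1}+(\omega+z)^{-1}
\]
for each fixed imaginary $z\ne0$.

Put $Y=s-\bar y$, so that $Yf_0=-2\sum_{l\ge1}E_l^{-2}f_l$. Define
\[
u=(h-z)^{-1}Yf_0,\qquad v=-(h+z)^{-1}Yf_0,\qquad o=\kb u{f_0}+\kb{f_0}v .
\]
Then $[h,o]-zo=\Pi Y+Y\Pi$, and
\[
\theta:=-2[\partial,o]_{00}=-8z\sum_{l\ge1}\frac1{E_l^3(E_l^2-z^2)}\ne0 .
\]
Let $\mathcal O=n^{-1/2}\sum_j\tilde o_j$, where $o_j$ is $o$ acting at vertex $j$. We claim that, for $\xi\perp\phi$ with $\|\xi\|_*\lesssim1$,
\begin{equation}\label{motion}
\ip{(\Omega-z)\mathcal O\phi}\xi=\theta\ip\zeta\xi+o(1).
\end{equation}

Apply \eqref{comm} at each vertex. Put $Y_j=(y_j-\bar y)1_{\{y_j<n^{1/4}\}}$. In operator norm,
\[
\Pi Y+Y\Pi=Y_j-\Pi^\perp Y_j\Pi^\perp+O(1/n).
\]
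Since $\sum(y_j-\bar y)=0$, the moment bounds give $\sum\ip{Y_j\phi}\xi=o(1)$. By Lemma \ref{cone}, the terms $\Pi^\perp Y_j\Pi^\perp$ contribute $O(n^{1/4})$ in total. By \eqref{split} and Lemma \ref{cone}, the terms with $A_{jj}$ contribute $O(1)$, and the terms with $D_j$ contribute $\theta\sum\ip{D_j\phi}\xi+O(1)$. Finally, $\sum t_j=0$, so \eqref{Dphi} gives $\sum D_j\phi=\sqrt n\,\zeta+O(1)$. This proves \eqref{motion}.

Let $c$ be either $t$ or $\sqrt n(y-\bar y\one)/S$, and use \eqref{motion} with $\xi=(\Omega-z)^{-1}\hat c\phi$. Replacing $z$ by $-z$ changes $o$ to $-o^T$ and $\theta$ to $-\theta$. With $k=o+o^T$, the two resulting equations give
\begin{equation}\label{ret}
\theta\ip\zeta{\Phi(\Omega)\hat c\phi}=n^{-1/2}\sum_j\ip{k_j\phi}{\hat c\phi}+o(1)=-\frac1{2\sqrt n}\sum_j\ip\phi{[\hat c,k_j]\phi}+o(1).
\end{equation}

In the cone coordinates at vertex $j$, we have $\hat c=\hat c_s+e^{s/S}\hat c_z$. Here $c_s=e^{s/S}c^j\partial$ acts on $s$ alone, and $c_z$ acts on the facet variables alone. The second part contributes
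\[
[e^{s/S},k]\,e^{-s/S}(\hat c-\hat c_s)\phi=O(1/n)
\]
to $[\hat c,k_j]\phi$. We evaluate the first part with \eqref{split}.

For $c=t$, the $j$th term in the last sum of \eqref{ret} is $t^j([\partial,k]_{00}+O(\pi_j))+O(1/n)$. Since $\sum t^j=0$, the right side of \eqref{ret} tends to zero. For the dilation field, the $j$th term is
\[
(\bar y\sqrt n)^{-1}\big([Y\partial,k]_{00}+O(\pi_j)\big)+O(1/n).
\]
The right side of \eqref{ret} then tends to $-[Y\partial,k]_{00}/(2\bar y)$, which is independent of $M$.
\end{proof}

\section{Proofs in Each Area}

The asymptotic formula in Theorem \ref{main} follows from $\Gamma_0=\gamma+O(1/n)$ and $\lambda_0=n\alpha_1/3+O(1)$. It remains to show that, for large $n$, the only competitor is $A=0$.

\subsection{Area I}

Let $M$ be any competitor. In Lemma \ref{radial}, the distance associated with vertex $j$ is given by
\[
\ell_j^2=M^{-1}(S\bar e_j-\beta)\cdot(S\bar e_j-\beta),
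\]
with $\beta$ defined as in Lemma \ref{energy}(c). We claim that
\begin{equation}\label{ell}
\lambda\ell_j^2\le\lambda_0S^2(1+C/n)\qquad\text{for every }j .
\end{equation}
We may assume $\lambda\ell_j^2\ge\lambda_0S^2$. Then $\Gamma\ell_j^2\ge\Gamma_0S^2\gtrsim n^2$, and Lemma \ref{radial} gives
\[
\frac{\Gamma_0}{\lambda_0}\le\frac\Gamma\lambda\le\gamma\Big(\frac4{\lambda\ell_j^2}\Big)^{1/3}(1+C/n).
\]
Since $\Gamma_0=\gamma+O(1/n)$ and $2\lambda_0=S+O(1)$, this proves \eqref{ell}.

Now $\sum\ell_j^2\ge S^2\tr M^{-1}$. So \eqref{FK} and \eqref{ell} give $(\det M)^{1/d}\tr M^{-1}\le d+C$. In other words, $M'=(\det M)^{-1/d}M$ has $\delta(M')\le C$. It follows that $\tr M'=d+O(1)$, and hence that $M=(1+O(1/n))M'$. Thus $\delta(M)\le\delta_1$ for an absolute constant $\delta_1$.

\subsection{Area II}

Let $M$ be a competitor with $\delta\le\delta_1$. We show that $\delta=o(1)$. Note first that $\Gamma\ge\Gamma_0\lambda/\lambda_0\ge\gamma-O(1/n)$.

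Put
\[
x_j=(I-M^{-1})_{jj}=A_{jj}-M^{-1}t_j\cdot t_j,\qquad\text{so that}\quad\sum x_j=d-\tr M^{-1}\le0 .
\]
By \eqref{ell} and Lemma \ref{energy}(c), $x_j\ge-C/n$ for every $j$. For large fixed $K_1$, at most $Cn/K_1$ vertices have $\tau_j^2+\pi_j^2>K_1/n$. Averaging over the remaining vertices, we find one with
\begin{equation}\label{choice}
nx_j\le d-\tr M^{-1}+C/K_1 .
\end{equation}
For this vertex $|x_j|\lesssim1/n$, and hence $|A_{jj}|\lesssim K_1/n$. So it is good.

Write $t=t_j$, and subtract \eqref{lower} from \eqref{upper}. Lemma \ref{decouple} gives
\[
\Gamma-\Gamma_0\le\kappa_j-\kappa^0-4\ip{\partial_t\phi}{G_\epsilon(\Omega)\partial_t\phi}+C\epsilon/n+o(1/n).
\]
For $g=M^{-1}t\cdot y$ we have $\Omega(g\phi)=-2\partial_t\phi$ and $\Omega(g\phi,g\phi)=M^{-1}t\cdot t$. Therefore
\[
4\ip{\partial_t\phi}{\Omega^{-1}\partial_t\phi}=M^{-1}t\cdot t .
\]
The spectrum of $\Omega$ on $\phi^\perp$ lies above $\gamma-o(1)$. So Lemma \ref{sign} and \eqref{kappa} give
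\[
\Gamma-\Gamma_0\le\frac\gamma3\Big(x_j+2\frac{\lambda-\lambda_0}{\lambda_0}\Big)+\frac{C\epsilon}n+o(1/n).
\]

For a competitor, the left side is at least $\Gamma_0(\lambda-\lambda_0)/\lambda_0$. By \eqref{FK}, $(\lambda-\lambda_0)/\lambda_0\ge d^{-1}\log\det M$. Combining these facts with \eqref{choice} yields
\[
0\le d-\tr M^{-1}-\log\det M+C/K_1+C\epsilon+o(1).
\]
That is, $\delta(M)\le C/K_1+C\epsilon+o(1)$. Since $K_1$ and $\epsilon$ are arbitrary, $\delta(M)=o(1)$. For any fixed $\delta_0>0$, Area II therefore contains no competitor when $n$ is large.

\subsection{Area III}

We first show that every deformation splits the second eigenvalue at a rate independent of the dimension.

\begin{lemma}\label{splitting}
For large $n$ and every real traceless symmetric $B$ on $V$,
\[
\sum_{j,k}H_B(U_j,U_k)^2\gtrsim\|B\|^2 .
\]
\end{lemma}

\begin{proof}
Under the symmetric group, these matrices form the sum of two inequivalent irreducible representations, of types $(n-1,1)$ and $(n-2,2)$. They contain, respectively,
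\[
B'=\bar e_1\bar e_1^T-\bar e_2\bar e_2^T,\qquad B''=(e_1-e_2)(e_3-e_4)^T+(e_3-e_4)(e_1-e_2)^T .
\]
The map $B\mapsto(H_B(U_j,U_k))_{j,k}$ is equivariant. By Schur's lemma, it suffices to find one entry bounded away from zero for each of $B'$ and $B''$.

Work at vertex $1$, with $\phi=\phi_0$ and $o=\kb{f_1}{f_0}$. By \eqref{comm}, $\Omega_0L_1U_k=o(1)$. So $L_1U_k$ is a multiple of $\phi$ up to $o(1)$ in $\|\cdot\|_+$. Also $H_B(\phi,\phi)=0$. The linearity of \eqref{exact} in $M$ and Lemma \ref{regular} now give
\[
H_B(U_1,U_k)=-\big\langle\big(B_{11}[\partial^2,o]+2[\partial,o]D^B\big)\phi,U_k\big\rangle+o(1).
\]
Here $D^B$ is $D_1$ with $M$ replaced by $B$. As in \eqref{Dphi}, $D^B\phi=\partial_{Be_1-B_{11}\bar e_1}\phi+o(1)$.

For $B'$ we have $B'_{11}\to1$ and $D^{B'}\phi\to0$. Hence
\[
H_{B'}(U_1,U_1)\to\|f_1'\|^2-\|f_0'\|^2=\gamma/3 .
\]

For $B''$ we have $B''_{11}=0$ and $D^{B''}\phi=\partial_{e_3-e_4}\phi+o(1)$. By Lemma \ref{cone} and symmetry, $\Pi_1^\perp U_3\to0$. Since $[\partial,o]_{00}=-1/\gamma$, \eqref{split} gives
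\[
H_{B''}(U_1,U_3)=\frac2\gamma\ip{\partial_{e_3-e_4}\phi}{U_3}+o(1)=-\frac{\Gamma_0}\gamma\ip{(y_3-y_4)\phi}{U_3}+o(1).
\]
Now $\ip{y_3\phi}{U_3}\to\ip{sf_0}{f_1}=-2/\gamma^2$. By symmetry and $\sum y_k=S$, we have $\ip{y_4\phi}{U_3}=-\ip{y_3\phi}{U_3}/d$. So the entry tends to $2/\gamma^2$.
\end{proof}

To control the higher-order terms uniformly in $n$, let $A$ be complex, symmetric and traceless on $V$, with $\|A\|\le r_0$. By Lemmas \ref{energy}(a) and \ref{isol}, analytic perturbation theory \cite[Ch.~VII]{Ka} applies for an absolute $r_0>0$. The eigenpair $(\lambda,\phi)$, normalized by $\ip\phi\phi=1$, is then analytic in $A$, with
\[
|\lambda-\lambda_0|+\|\phi-\phi_0\|_+\lesssim\|A\| .
\]
For small $r_0$ the form $\Omega+1$ has coercive real part, so the proof of Lemma \ref{energy}(b) gives $\|\phi\|_*\lesssim1$. Lemma \ref{cone} and \eqref{exact} extend to complex $A$ by linearity. Hence \eqref{comm}, \eqref{kappa} and \eqref{first} extend as well.

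Put $\gamma'=\Gamma_0\lambda/\lambda_0=\gamma+O(1/n)$, and define
\[
Q=\Omega-\gamma',\qquad \Xi_j=U_j+R_1(\phi-\phi_0),
\]
with $R_1$ taken at vertex $j$. By Lemma \ref{regular}, $\Xi_j=R_1\phi+O(n^{-1/2})$ in $\|\cdot\|_+$. So \eqref{comm}, \eqref{kappa} and \eqref{first} give
\[
|Q(\Xi_j,\xi)|\lesssim\tau_j\|\xi\|_+,\qquad Q(\Xi_j,\Xi_j)=\frac\gamma3A_{jj}+O(\tau_j^2+\pi_j^2).
\]
Consider the analytic functions
\[
\mathcal S(A)=\sum_jQ(\Xi_j,\Xi_j),\qquad W(A)=\big(Q(\Xi_j,U_k)\big)_{j,k},\qquad m(A)=\big(\ip{\Xi_j}\phi\big)_j .
\]
We have $\sum A_{jj}=0$, $\sum(\tau_j^2+\pi_j^2)\lesssim1$ and $Q(\Xi_j,\phi)=-\gamma'm_j$. Symmetry also gives $\|\sum c_kU_k\|_+\lesssim|c|$. Hence $|\mathcal S|$, $\|W\|$ and $|m|$ are bounded on the complex ball, uniformly in $n$.

All three functions vanish at $A=0$. The differentials of $\mathcal S$ and $\lambda$ vanish there too, because they are permutation-invariant linear functionals on traceless matrices. The differential of $W$ is $A\mapsto(H_A(U_j,U_k))_{j,k}$. Cauchy's estimates and Lemma \ref{splitting} therefore give, for small real $A$,
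\begin{equation}\label{cauchy}
|\mathcal S(A)|\lesssim\|A\|^2,\qquad |m(A)|\lesssim\|A\|,\qquad \|W(A)\|\gtrsim\|A\| .
\end{equation}

Suppose now that $A$ is a competitor. Then $\Gamma\ge\gamma'$, so the form
\[
\tilde Q(\xi,\xi')=Q(\xi,\xi')+\gamma'\ip\xi\phi\ip{\xi'}\phi
\]
is nonnegative. If $U$ is a unit vector in the span of the $U_k$, then $|\ip U\phi|\lesssim\|A\|$ and $\tilde Q(U,U)\lesssim\|A\|$. The Cauchy--Schwarz inequality for $\tilde Q$ gives
\[
\sum_kW_{jk}^2\lesssim\|A\|\,\tilde Q(\Xi_j,\Xi_j)+\|A\|^2m_j^2 .
\]
Summing over $j$ and using \eqref{cauchy}, we obtain $\|A\|^2\lesssim\|W\|^2\lesssim\|A\|^3$.

The constants here are absolute. So there is an absolute $\delta_0>0$ such that every competitor with $\delta\le\delta_0$ has $A=0$. Together with Areas I and II, this proves Theorem \ref{main}. \qed

\end{document}
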